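\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}

\begin{document}

\title{Nonspherical stability of charged thin shells in unimodular gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this article, we analyze the linear stability of asymptotically flat charged thin shells in unimodular gravity under perturbations of all multipole orders. We let the diffusion term evolve according to an action, and we find an exact criterion for a general diffusion profile, in terms of a quadratic form in four variables for each multipole. Shells with positive pressure are always unstable. For a class of weak positive profiles we prove the converse: a shell with a moderate tension, or with zero pressure, has no growing nonspherical modes. In this way we obtain configurations that are stable in every multipole, have the exterior geometry of a black hole, are made of causal matter obeying the dominant energy condition, and can have an arbitrarily large surface redshift. In general relativity, by contrast, all such shells with a nonextremal Reissner--Nordstr\"om black hole exterior are unstable.
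\end{abstract}

\section{Introduction}\label{intro}

In unimodular gravity (UG) the volume element is fixed, and only the trace-free part of the Einstein equations is imposed \cite{weinberg,ellis}. The theory departs from general relativity (GR) when the energy-momentum tensor is not conserved. The cosmological term then becomes a function $\Lambda(x)$, which describes the diffusion of energy \cite{josset}. Charged black holes with a radial profile $\Lambda(r)$ were found in \cite{fabris}, and the same mechanism has been used to support with a Maxwell field geometries that in GR require nonlinear electrodynamics \cite{alencar1,alencar2}.

Thin shells \cite{israel} provide simple models of compact objects, and their radial stability in GR is well understood \cite{brady,eiroa}. Bengochea, Eiroa, and Figueroa-Aguirre \cite{bef1,bef2} joined a flat interior to the solutions of \cite{fabris}. They obtained the radial stability condition and plotted it for selected parameters, finding regions similar to those of GR. Radial stability, however, is not sufficient. Yang, Bonga, and Pan \cite{yang} showed that membranes with positive pressure are unstable at short wavelengths, and Pitre, Schneider, and Poisson \cite{pitre} found numerically that neutral fluid shells are unstable at every sampled multipole $\ell\ge2$. In Newtonian gravity, Bi\v{c}\'ak and Schmidt \cite{bicak} had found that a charged shell held together by tension can be stable. In GR with a flat interior and no cosmological constant, tension requires a charge larger than the mass (see e.g. \cite{lemos}), so it is not available when the exterior is that of a black hole.

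In this article, we extend the analysis of \cite{bef1,bef2} to all multipoles, and we show that diffusion removes this obstruction. In Sec. \ref{ug} we introduce the backgrounds and the law obeyed by the diffusion term. In Sec. \ref{shells} we obtain a necessary and sufficient condition for stability. In Sec. \ref{sign} we prove our main result: for weak positive diffusion, nonspherical stability is decided by the sign of the pressure. In Sec. \ref{bubbles} we apply it to the two examples of \cite{bef1}, and in Sec. \ref{conclu} we give the conclusions. We use the signature $(-,+,+,+)$ and units $c=G=1$. Primes and dots denote derivatives with respect to $r$ and $t$.

\section{Charged solutions in unimodular gravity}\label{ug}

The UG equations can be written as $G_{ab}+\Lambda g_{ab}=8\pi T_{ab}$, with $8\pi\nabla^aT_{ab}=\nabla_b\Lambda$. For the metric
\begin{equation}
ds^2=-A\,dt^2+A^{-1}dr^2+r^2d\Omega^2
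\end{equation}
and the Maxwell energy-momentum tensor of a radial electric field $E(r)$, they reduce to
\begin{equation}
(rA)'=1-r^2(E^2+\Lambda),\qquad (r^4E^2)'=-r^4\Lambda'. \label{bg}
\end{equation}
We define $e=r^2E^2$, $\lambda=r^2\Lambda$, $\omega=-r^3\Lambda'$, and $s=1-\omega/(2e)$, so that
\begin{equation}
re'=-2se,\qquad r\lambda'=2\lambda-\omega,\qquad (r^2A)''=2-4\lambda. \label{bg2}
\end{equation}
Throughout the paper we assume that, outside the shell, $A>0$, $E^2>0$, and $s$ is positive and bounded, and that $\Lambda\to0$ and the mass is finite at infinity.

The UG equations do not determine how $\Lambda$ responds to a perturbation, so a further hypothesis is needed. We assume that it is a local function of the field strength, derived from the action
\begin{equation}
S=\frac{1}{16\pi}\int\sqrt{-g}\,\left[R-2\mathcal{L}(\mathcal{F})\right]d^4x,\qquad \mathcal{F}=\tfrac12F_{ab}F^{ab}. \label{action}
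\end{equation}
With $\varepsilon=d\mathcal{L}/d\mathcal{F}$, this gives the UG equations with $\Lambda=\mathcal{L}-\varepsilon\mathcal{F}$ and with $T_{ab}$ the Maxwell tensor of $\sqrt{\varepsilon}F_{ab}$. As in the usual reconstruction of nonlinear electrodynamics \cite{bronnikov}, a given profile fixes the Lagrangian through $\mathcal{L}(-e^2)=\Lambda-E^2$, which is single-valued because $s>0$. In this normalization $|F_{tr}|=e$, $\varepsilon=1/(r^2e)$, and the electric displacement is $D=1/r^2$. Without magnetic field the total energy density is $\rho(D)/8\pi$, where $\rho=E^2+\Lambda$ at $r=D^{-1/2}$. Hence
\begin{equation}
D\,\frac{d\rho}{dD}=2E^2,\qquad D^2\frac{d^2\rho}{dD^2}=2sE^2. \label{rho}
\end{equation}
Electromagnetic waves moving in the angular directions have squared speeds $1$ and $s$. The asymptotically flat examples of \cite{bef1} are the following.

\subsection*{Case A}
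For $\Lambda=\Lambda_1r^{-5}$ with $\Lambda_1<0$,
\begin{equation}
A=1-\frac{2M}{r}+\frac{Q^2}{r^2}-\frac{2\Lambda_1}{r^3},\qquad E^2=\frac{Q^2}{r^4}-\frac{5\Lambda_1}{r^5}.
\end{equation}

\subsection*{Case B}
For $\Lambda=\Lambda_1(r^2+b^2)^{-2}$ with $\Lambda_1>0$ and $b>0$,
\begin{equation}
A=1-\frac{2M}{r}+\frac{Q^2}{r^2}-\frac{2\Lambda_1}{r^2}\left[\frac rb\arctan\frac rb-\ln\left(1+\frac{r^2}{b^2}\right)\right],
\end{equation}
and Eq. \eqref{bg} gives\footnote{The expression for $r^4E^2$ printed in \cite{bef1} is larger by the constant $3\Lambda_1$. We take the metric as the definition of $Q$.} $r^4E^2=Q^2+4\Lambda_1\int_0^r\bar r^5(\bar r^2+b^2)^{-3}d\bar r$.

In both cases we take $M>0$. The complete solution has an event horizon, at the largest zero $r_h$ of $A$, when $|Q|$ does not exceed a critical value $Q_c$.

\section{Spherical shells: construction and general stability criterion}\label{shells}

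We join a flat interior to one of the above geometries at $r=a$. The shell is a barotropic fluid with a fixed charge per particle, number density $n$, energy density $\sigma>0$, pressure $p>-\sigma$, and $\eta=dp/d\sigma$. Inside we have $\Lambda=0$ and Maxwell's equations, with permittivity $\varepsilon(a)/q$ for some constant $q>0$. If the exterior Lagrangian is also used inside, $q$ is the ratio of the values of $r^4E^2$ at infinity and at the shell, so $q\ge1$ when $\Lambda'\le0$. In Case B this ratio diverges logarithmically. Our stability results will be uniform in $q\ge1$.

We introduce the functions
\begin{equation}
y=\sqrt A,\qquad z=1-y,\qquad k=(ry)',\qquad \tau=1-k,\qquad w=2z-\tau.
\end{equation}
The junction conditions \cite{ellis,bef1} give $4\pi a\sigma=z$, $8\pi ap=-\tau$, and $8\pi a(\sigma+p)=w$ at $r=a$, so $\tau$ measures the tension. From Eqs. \eqref{bg} and \eqref{bg2},
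\begin{equation}
e+\lambda=z^2+2y\tau,\qquad ry'=z-\tau,\qquad ry\tau'=2\lambda-2\tau+\tau^2. \label{flow}
\end{equation}
Spherical perturbations leave the exterior unchanged, and the radial condition of \cite{bef1} takes the form
\begin{equation}
\tfrac12a^2zV''(a)=2\eta yw+\tau(1+k+y)-2\lambda>0. \label{radial}
\end{equation}
We call a shell \emph{stable} if it satisfies \eqref{radial} and has no exponentially growing nonspherical mode of finite energy, other than pure gauge. In the rest of this section and in Sec. \ref{sign} we set $a=1$. Background quantities multiplying boundary values are evaluated at the shell.

We expand the $3+1$ form of the action, including the shell \cite{hajicek}, to second order. The configuration variables are the spatial metric, the displacement field, and the positions of the particles. The perturbation of the lapse appears linearly and imposes the linearized Hamiltonian constraint. Since the background is static, what remains is a Lagrangian $T-U$ (see \cite{prabhu} for this splitting). Here $U$ is the second-order change in the total mass of time-symmetric data with fixed particle number, and
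\begin{equation}
T=\frac{1}{16\pi}\int N_t\left(K_{ij}K^{ij}-K^2+2\varepsilon\mathbf{B}^2\right)dV+\frac12\oint N_t\left[\sigma v_\perp^2+(\sigma+p)v_\parallel^2\right]dS. \label{Tdef}
\end{equation}
In this expression $N_t$ is the background lapse, $K_{ij}$ is the extrinsic curvature of the slices, $\mathbf{B}$ is the magnetic field given by Amp\`ere's law, and $v_\perp$, $v_\parallel$ are the components of the fluid velocity relative to the normal observers.

\subsection*{Potential energy}

We keep the shell at $r=1$ and write the spatial metric as $N^2dr^2+r^2\gamma_{AB}dx^Adx^B$, where $\gamma_{AB}$ has the area element of the unit sphere. For each multipole, this gauge is reached by integrating a linear first-order equation in $r$ away from the shell. The constraint ${}^3R=2\rho$ reads
\begin{equation}
\left(\frac{r}{N^2}\right)'=K_\gamma-\frac{\nabla^2N}{N}-\frac{r^2|\gamma'|^2}{8N^2}-r^2\rho, \label{constraint}
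\end{equation}
where $K_\gamma$ and $\nabla$ are the Gaussian curvature and the connection of $\gamma_{AB}$. Its average over the sphere is Geroch's formula \cite{geroch} for the Hawking mass $m=r(1-\langle N^{-2}\rangle)/2$,
\begin{equation}
2m'=\left\langle|\nabla\ln N|^2+\frac{r^2|\gamma'|^2}{8N^2}+r^2\rho\right\rangle. \label{geroch}
\end{equation}
The total mass is $m(\infty)$. At the shell $N_-^{-1}-N_+^{-1}=4\pi\sigma$, where $-$ and $+$ label the inner and outer sides. The area of the shell can be held fixed, since its change is of second order and the static shell extremizes the mass among spherical configurations.

Let $Y$ be a real spherical harmonic with $\langle Y^2\rangle=1$, and let $L=\ell(\ell+1)$ and $\mu=L-2$. The tensor $Y_{AB}=\nabla_A\nabla_BY+L\Omega_{AB}Y/2$ satisfies $\langle Y_{AB}Y^{AB}\rangle=L\mu/2$. We write the polar perturbations as
\begin{equation}
N=\frac{1+\nu Y}{\sqrt A},\qquad \delta\gamma_{AB}=\frac{4x}{L}Y_{AB},\qquad \delta(r^2D_\perp)=\phi Y,\qquad \frac{\delta n}{n}=\theta Y.
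\end{equation}
Then $\delta K_\gamma=\mu xY$, and Gauss's law gives the tangential displacement field $\sqrt A\,\phi'\nabla Y/(Lr)$. Using Eq. \eqref{rho}, the linear part of \eqref{constraint} and the quadratic part of \eqref{geroch} are
\begin{gather}
2(rA\nu)'+L\nu+\mu x=2e\phi, \label{lin}\\
2\delta m'=L\nu^2+\frac{r^2A}{L}\left(\mu x'^2+e\phi'^2\right)+es\phi^2. \label{quad}
\end{gather}

Let $\Delta=L-2A+rA'$. It satisfies $(r\Delta)'=\mu+4e$ and equals $\mu+2z+2yw$ at the shell, so $\Delta>\mu$ in the whole exterior. We define
\begin{equation}
X=-\frac{2A\nu}{\Delta},\qquad \zeta=x-X,\qquad h=\phi+2X,\qquad J=\frac{\mu\zeta-2eh}{\Delta}.
\end{equation}
The functions $\zeta$ and $h$ are gauge invariants of the type introduced by Moncrief \cite{moncrief} and extended to nonlinear electrodynamics in \cite{moreno}. The constraint \eqref{lin} becomes
\begin{equation}
rX'+\frac{LX}{2A}=J, \label{X}
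\end{equation}
and Eq. \eqref{quad} becomes
\begin{gather}
2\delta m'=\mI-\left(cX^2+r\Delta JX\right)',\qquad c=r\left(\frac{L\Delta}{4A}-\frac\Delta2+\frac\mu2+2e\right), \label{ident}\\
\mI=\frac AL\left[\mu(r\zeta'+J)^2+e(rh'-2J)^2\right]+esh^2+\Delta J^2. \label{I}
\end{gather}
To check this, eliminate $X'$ with \eqref{X}. On the right-hand sides of both \eqref{quad} and \eqref{ident}, the coefficient of $X^2$ is $L\Delta^2/(4A^2)+L(\mu+4e)/(4A)+4es$, that of $X$ is $-(\mu+4e)J-r(\Delta J)'$, and the remainder is $\mI-\Delta J^2$. We set $I_+=\int_1^\infty\mI\,dr$. For $\zeta$ and $h$ of bounded support, $X=O(r^{-L/2})$ and there is no term at infinity.

In the interior the same formulas hold with $A=1$, $e=0$, and $\Delta=\mu$, after adding the Maxwell energy $\rho=qe(1)D^2$. The corresponding integral is
\begin{equation}
I_-=\int_0^1\left\{\mu\left[\frac{(r\zeta_-)'^2}{L}+\zeta_-^2\right]+qe(1)\left[\frac{\phi_-'^2}{L}+\frac{\phi_-^2}{r^2}\right]\right\}dr\ \ge\ \frac{\mu\zeta_-^2+qe\phi_-^2}{\ell}\bigg|_{r=1}, \label{Iminus}
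\end{equation}
with equality for $r\zeta_-\propto r^{\ell+1}$ and $\phi_-\propto r^{\ell+1}$. The center gives no contribution. Indeed, if $\zeta_-$ and $\phi_-$ vanish near it, the coordinate spheres there are deformed spheres in flat space. Their Hawking mass, $2m=-rL\mu X^2/4$, cancels $cX^2$. A general regular perturbation follows by a cutoff, because $U$ is the integral of a local quadratic density.

At the shell we write $X_+=y\xi$, so that $\xi$ is its proper displacement, and from now on $\zeta$ and $h$ without subscript refer to the outer side. The function $x$ is continuous, and the linearized jumps of $1/N$ and of the flux give
\begin{equation}
\mu X_-=\Delta\xi+w\theta,\qquad \phi_+-\phi_-=\theta. \label{jump}
\end{equation}
In terms of
\begin{equation}
u=\zeta-z\xi,\qquad f=\theta+2y\xi,\qquad j=2z\xi+wf,
\end{equation}
these conditions read $\zeta_-=u-j/\mu$ and $\phi_-=h-f$. For $\ell=1$ the variables $x$ and $\zeta_\pm$ are absent, the interior metric is flat at first order, and the first condition becomes $j=0$.

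Since $n^2d^2\sigma/dn^2=\eta(\sigma+p)$, the jump of $1/N$ gives, at second order,
\begin{equation}
2\delta m_+=y\left(2\delta m_-+\nu_-^2+\tfrac12w\eta\theta^2\right)-y^2\nu_+^2 .
\end{equation}
Integrating Eq. \eqref{ident} on each side, we find
\begin{align*}
2\delta m_-+\nu_-^2&=I_-+\tfrac12\mu(\zeta_-^2-x^2),\\
2U-2\delta m_+-y^2\nu_+^2&=I_++y\left[\tfrac12y\mu+2ye-\tfrac12\Delta(z-\tau)\right]\xi^2+y(\mu\zeta-2eh)\xi .
\end{align*}
We add these expressions, using $x=u+\xi$ and the first of Eqs. \eqref{flow}. The result is
\begin{gather}
2U=I_++yI_-+y\left[(\mA-z^2)\xi^2-2e\xi h+\tfrac12w\eta\theta^2+\tfrac12\mu(\zeta_-^2-u^2)\right], \label{U}\\
\mA=\tau\left[\tfrac12\mu+(1+y)^2-y\tau\right]-2y\lambda .
\end{gather}

\subsection*{Kinetic energy}

We write the shift as $\beta^r=rBY$ and $\beta^A=2C\nabla^AY/L$, and we set $S=B-C$. In the exterior, the radial component of $K_{ij}$ is $[\dot\nu-(rB)'+rBA'/(2A)]Y/y$ and its angular trace is $-2SY/y$. Its trace-free angular part is $2(\dot x-C)Y_{AB}/(Ly)$, and its mixed orthonormal components are $-[rC'+LB/(2A)]\nabla Y/L$. The magnetic term is $E^2$ times the square of the velocity of the flux lines, $r(\dot\phi+2C)\nabla Y/(Ly)$. The exterior contribution to $2T$ is therefore the integral over $r$ of
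\begin{equation*}
\frac{r^2}{LA}\left[\mu(\dot x-C)^2+e(\dot\phi+2C)^2+A\left(rC'+\frac{LB}{2A}\right)^2\right]+\frac{r^2S}{A}\left[2\dot\nu-2(rB)'+\frac{rBA'}{A}-S\right].
\end{equation*}
By Eq. \eqref{X}, $X$ disappears when we use $S$ and $\tilde C=C-\dot X$ as variables. Completing the square with the help of $(r\Delta)'=\mu+4e$, this expression equals
\begin{equation}
\frac{r^2}{LA}\left(\mu\dot\zeta^2+e\dot h^2\right)+\frac{r^2}{L}\left[\dot J+r\tilde C'+\frac{(L-2\Delta)\tilde C-LS}{2A}\right]^2+\left[\frac{r^3(\Delta\tilde C^2-LS^2)}{LA}\right]'. \label{Tident}
\end{equation}
The equation of motion of $S$ sets the square to zero. The interior is treated in the same way, with the constant lapse $y(1)$. For $\ell=1$ we work in the center of mass frame, so that there is no term at infinity.

At the shell $C$ is continuous, $v_\perp=vY$ with $v=B_+/y^2=B_-/y$, and $v_\parallel=(\dot\theta+2C)\nabla Y/(Ly)$. The boundary terms of \eqref{Tident} and the fluid term of \eqref{Tdef} add up to
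\begin{equation*}
\frac{(y^2v-C)^2}{y^2}-\frac{(yv-C)^2}{y}+yzv^2-\frac{\Delta(C-y\dot\xi)^2}{Ly^2}+\frac{\mu(C-\dot X_-)^2}{Ly}+\frac{w(\dot\theta+2C)^2}{2Ly}.
\end{equation*}
The terms containing $v$ cancel. Those in $C^2$ cancel because $\Delta=Lz+\mu y+2yw$, and those linear in $C$ cancel by Eq. \eqref{jump}. Thus
\begin{align}
2T={}&\int_1^\infty\frac{r^2}{LA}\left(\mu\dot\zeta^2+e\dot h^2\right)dr+\frac{1}{Ly(1)}\int_0^1\left(\mu r^2\dot\zeta_-^2+qe(1)\dot\phi_-^2\right)dr\nonumber\\
&+\frac{1}{Ly}\left[\mu\dot X_-^2-y\Delta\dot\xi^2+\tfrac12w\dot\theta^2\right]. \label{T}
\end{align}
The minimum of the last bracket over $\dot\theta$ is $Lz\Delta\dot\xi^2/(\mu+2w)$. The same value is obtained for $\ell=1$, where $w\dot\theta=-\Delta\dot\xi$. Hence $T$ is positive definite.

\subsection*{Stability criterion}

For each $\ell$, the form $T$ defines a Hilbert norm on $(\zeta,h,\zeta_-,\phi_-,\xi,\theta)$. The integrals $I_\pm$ are non-negative and control the first derivatives near the shell. The boundary terms in \eqref{U} are then bounded by an arbitrarily small multiple of $I_++I_-$ plus a multiple of the squared norm. It follows that $U$, defined on smooth regular fields of bounded support obeying \eqref{jump}, is closable and bounded below. The equations of motion are $\ddot\Phi=-\mathcal{O}\Phi$, with $\mathcal{O}$ the associated self-adjoint operator.

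We have $U\ge0$ on the subspace, of finite codimension, where all the boundary variables vanish. The negative spectrum of $\mathcal{O}$ thus consists of finitely many eigenvalues, and their number is the largest dimension of a subspace on which $U<0$. This number does not change if we minimize $U$ over the bulk fields at fixed boundary variables.

Let $R_\ell(\zeta,h)$ be the infimum of $I_+$ for given values at the shell. It is a non-negative quadratic form, determined by the linear Euler--Lagrange equations of \eqref{I}, and it does not depend on $\eta$ or $q$. From Eqs. \eqref{Iminus} and \eqref{U}, the infimum of $2U/y$ is
\begin{align}
F_\ell={}&(\mA-z^2)\xi^2-2e\xi h+\tfrac12w\eta\theta^2+\frac{qe}{\ell}(h-f)^2+\frac{R_\ell(u+z\xi,h)}{y}\nonumber\\
&+\frac{\mu u^2-(\ell+2)uj}{\ell}+\frac{j^2}{2\ell(\ell-1)}. \label{F}
\end{align}
For $\ell=1$ the second line is omitted, $R_1$ depends only on $h$, and $j=0$.

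In the axial sector all scalars vanish at first order. The trace $K$ is then zero, so $T$ is a sum of squares by \eqref{Tdef}. By \eqref{geroch} and the jump of $1/N$, $U$ is a sum of squares as well, since only $\gamma'$ and the tangential displacement field contribute. The conserved energy $T+U$ of an exponentially growing mode must vanish, so $T=0$. The time derivative of the configuration is then the Lie derivative along the shift, and the mode is pure gauge. We have proved the following result.

\begin{theorem}\label{th1}
There are no growing axial modes. For each harmonic with $\ell\ge1$, the number of growing polar modes equals the number of negative eigenvalues of the quadratic form $F_\ell(\xi,\theta,u,h)$. A shell is stable if and only if it satisfies \eqref{radial} and $F_\ell\ge0$ for all $\ell\ge1$.
\end{theorem}

\section{Pressure and tension}\label{sign}

\subsection*{Positive pressure}

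Let us take $\xi=1$, $\theta=u=0$, and $h=2y$. We extend $\zeta$ and $h$ to the exterior by multiplying their boundary values by $\max\{1-\ell(r-1),0\}$. Then $J=O(1)$ and $I_+=O(\ell)$, so Eq. \eqref{F} gives $F_\ell\le\mu\tau/2+O(\ell)$. This extends the short-wavelength instability of \cite{yang} to the present setting.

\begin{theorem}\label{th2}
If $p>0$, there is a growing mode for every sufficiently large $\ell$, for any diffusion profile and any $\eta$ and $q$.
\end{theorem}

\subsection*{Tension}

The converse is more delicate. The extremal Reissner--Nordstr\"om shell, with $\Lambda=p=0$, is only marginally stable when $q=1$, so the sign of the first correction has to be controlled for all $\ell$ and all redshifts.

\begin{theorem}\label{th3}
For each $\eta_*>0$ there is a $\delta>0$ with the following property. Suppose that
\begin{equation}
0<\Lambda\le\delta E^2,\qquad 0\le-r\Lambda'\le4\Lambda\qquad\text{for } r\ge a, \label{weak}
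\end{equation}
and that $q\ge1$, $\eta\ge\eta_*$, and $p\ge-\delta\sigma$. Then the shell has no growing nonspherical modes if and only if $p\le0$.
\end{theorem}

By Theorems \ref{th1} and \ref{th2}, it is enough to show that $F_\ell\ge0$ when $p\le0$. We take $\delta$ small. The constants implicit in $O(\cdot)$ below are independent of $\ell$, $r$, and the background.

\paragraph{Step 1: the background.} At the shell $0\le\tau\le3\delta z$, and these inequalities persist outwards. Indeed, Eq. \eqref{flow} gives $\tau'>0$ where $\tau=0$. Where $\tau=3\delta z$ we have $\lambda\le\delta(z^2+2y\tau)\le\delta z$, and therefore
\begin{equation}
ry(\tau-3\delta z)'=2\lambda-3\delta z\left[2-3\delta z-(1-3\delta)y\right]\le2\lambda-3\delta z<0. \label{invariant}
\end{equation}
Considering $y\ge1/2$ and $y\le1/2$ separately, we also find $z^2+2y\tau\ge(z^2+\tau)/2\ge z\sqrt\tau$. Thus, for all $r\ge1$,
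\begin{equation}
\tau+\lambda=O(\delta z),\qquad e/z=z+O(\delta),\qquad \tau/e=O(1),\qquad z\tau/e=O(\sqrt\delta). \label{small}
\end{equation}

\paragraph{Step 2: a lower bound for $R_\ell$.} Let $\ell\ge2$ and $P=\ell+1-2y$, so that $\Delta=P(\ell+2y)-2y\tau$. For a function $\Gamma(r)$ to be chosen, we define
\begin{equation}
\mathcal{K}=\frac{ry}{\ell+1}\left[\mu\zeta^2+(e-\Gamma)h^2\right].
\end{equation}
We complete the squares in $r\zeta'+J$ and $rh'-2J$, and use $\mu\zeta=\Delta J+2eh$. This gives
\begin{align}
(\ell+1)(\mI+\mathcal{K}')\ge{}&P\Delta J^2-4y\Gamma hJ-(\ell-k)\mu\zeta^2\nonumber\\
&+\left[(2z-\tau)e-\tfrac12P\omega+(2\ell-k)\Gamma-ry\Gamma'-\ell\Gamma^2/e\right]h^2. \label{ric}
\end{align}
With $\tilde e=e+y\Gamma/P$, the first two terms equal $P(\mu\zeta-2\tilde eh)^2/\Delta-4y^2\Gamma^2h^2/(P\Delta)$. Moreover,
\begin{align*}
\frac P\Delta(\mu\zeta-2\tilde eh)^2-(\ell-k)\mu\zeta^2&\ge2(\ell-1)\zeta(\mu\zeta-2\tilde eh)-\frac\Delta P(\ell-1)^2\zeta^2-(\ell-k)\mu\zeta^2\\
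&=(2z-\chi\tau)(\ell-1)^2\zeta^2-4\tilde e(\ell-1)\zeta h\ \ge\ -\frac{4\tilde e^2h^2}{2z-\chi\tau},
\end{align*}
where $\chi=(\ell+2)/(\ell-1)-2y/P$ lies between $0$ and $4$. Hence $\mI+\mathcal{K}'\ge0$ provided that
\begin{equation}
\mC\equiv(2\ell-k)\Gamma-ry\Gamma'-\frac{P\omega}{2}+(2z-\tau)e-\frac{4\tilde e^2}{2z-\chi\tau}-\frac{\ell\Gamma^2}{e}-\frac{4y^2\Gamma^2}{P\Delta}\ge0. \label{C}
\end{equation}
If this holds for all $r\ge1$, integration gives
\begin{equation}
\frac{R_\ell}{y}\ge\frac{\mu\zeta^2+(e-\Gamma)h^2}{\ell+1}. \label{Rbound}
\end{equation}

\paragraph{Step 3: the choice of $\Gamma$.} For a small constant $\kappa>0$, to be fixed before $\delta$, we take
\begin{equation}
\Gamma=(1-\kappa)\alpha\lambda+(1+\kappa)z\tau+\sqrt\delta\,\tau,\qquad \alpha=\frac{(2\ell+1)P}{(\ell+1)(\ell+2y)}.
\end{equation}
Both $\alpha$ and $d\alpha/dy=-2(2\ell+1)^2/[(\ell+1)(\ell+2y)^2]$ are uniformly bounded. Let $\Sigma=\lambda+z\tau+\sqrt\delta\,\tau$. By \eqref{small}, $\Gamma=O(\Sigma)$, $\Gamma/e=O(\sqrt\delta)$, and $\Gamma/z=O(\delta)$. Expanding \eqref{C} with $e-z^2=2y\tau-\lambda$, we obtain
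\begin{equation*}
\mC=\Theta\Gamma-ry\Gamma'-\tfrac12P\omega+2z\lambda-\left[(1+\chi)z+4y\right]z\tau+O(\ell\sqrt\delta\,\Sigma),
\end{equation*}
where $\Theta=2\ell-1-4yz/P\ge\ell$.

We compute $\Gamma'$ from Eqs. \eqref{bg2} and \eqref{flow}. The coefficient of $\omega$ is $(1-\kappa)y\alpha-P/2$, which is negative because $2y\le\ell+1$. By \eqref{weak} we can then replace $\omega$ with its upper bound $4\lambda$, and we find
\begin{equation}
\mC\ge\left[c_\lambda-O(\kappa\ell)\right]\lambda+(c_\tau+\kappa\ell)z\tau+\ell\sqrt\delta\,\tau-O(\ell\sqrt\delta\,\Sigma), \label{C2}
\end{equation}
with
\begin{align*}
c_\tau&=\Theta+2-3y-(1+\chi)z\ \ge\ y\left(2\ell-2-\frac{2z}{P}\right)\ \ge\ 0,\\
c_\lambda&=(\Theta+2y)\alpha-yz\frac{d\alpha}{dy}-2P\\
&=\frac{P}{(\ell+1)(\ell+2y)}\left[2\ell^2-2\ell-1-2y-\frac{yz}{P}\,\frac{(2\ell+1)(8y-2)}{\ell+2y}\right].
\end{align*}
The last fraction increases with $y$, so it is at most $6(2\ell+1)/(\ell+2)$. For $\ell=2$ the bracket is then at least
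\begin{equation*}
1+2z-\frac{15yz}{2(1+2z)}=\frac{2-7z+23z^2}{2(1+2z)},
\end{equation*}
which has a positive minimum on $[0,1]$. For $\ell\ge3$ we have $yz/P\le1/8$, and the bracket is at least $2\ell^2-2\ell-9/2$. Thus $c_\lambda/\ell$ has a positive lower bound. For small $\kappa$, Eq. \eqref{C2} gives $\mC\ge\ell\Sigma[\kappa-O(\sqrt\delta)]$, and \eqref{Rbound} holds when $\delta$ is small enough.

\paragraph{Step 4: the form at the shell.} We insert \eqref{Rbound} in \eqref{F}, lower $q$ to $1$, and minimize over $u$ and $h$. Let
\begin{equation}
\mN(\xi,f)=\min_h\left[\frac{h^2}{\ell+1}-2\xi h+\frac{(h-f)^2}{\ell}\right]=\frac{f^2-2(\ell+1)\xi f-L\xi^2}{2\ell+1}.
\end{equation}
The second line of \eqref{F} plus $\mu(u+z\xi)^2/(\ell+1)$ has the minimum
\begin{equation*}
\frac{\mu z^2\xi^2+(\ell+2)z\xi j-j^2/4}{2\ell+1}=z^2\xi^2-\mN(z\xi,wf/2).
\end{equation*}
Therefore
\begin{equation}
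F_\ell\ge e\,\mN(\xi,f)-\mN(z\xi,wf/2)+\mA\xi^2+\frac{w\eta}{2}\theta^2-\frac{\Gamma(\ell+1)(\ell\xi+f)^2}{(2\ell+1)(2\ell+1-\ell\Gamma/e)}. \label{Fbound}
\end{equation}
The first two terms are the electric and gravitational self-energies. They nearly cancel, their sum being
\begin{equation*}
(2y\tau-\lambda)\mN(\xi,f)+\frac{\tau}{2\ell+1}\left[(z-\tau/4)f^2-(\ell+1)z\xi f\right].
\end{equation*}

We now put $f=2y\xi+\theta$. The coefficient of $\xi^2$ in \eqref{Fbound} is
\begin{equation*}
\alpha\Upsilon\lambda+b_\tau\tau-\Upsilon\Gamma+O\big(\ell\sqrt\delta(\lambda+\tau)\big)=\kappa\alpha\Upsilon\lambda+\left[b_\tau-(1+\kappa)z\Upsilon\right]\tau+O\big(\ell\sqrt\delta(\lambda+\tau)\big),
\end{equation*}
where
\begin{equation*}
\Upsilon=\frac{(\ell+1)(\ell+2y)^2}{(2\ell+1)^2},\qquad b_\tau=\frac\mu2+z(1+3y)-\frac{2yP(\ell+1+y)}{2\ell+1},
\end{equation*}
and $\alpha\Upsilon=P(\ell+2y)/(2\ell+1)\ge\ell/5$. For $\ell=2$ we have $\Upsilon\le1+3y$ and $yP\le9/8$, so $b_\tau-z\Upsilon\ge2-9/5$. For $\ell\ge3$ we have $yP\le\ell-1$ and $(\ell+2)/(2\ell+1)\le5/7$, so
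\begin{equation*}
b_\tau-z\Upsilon\ge(\ell-1)\left(\frac\ell2-\frac37\right)-\frac{25}{49}(\ell+1).
\end{equation*}
This bound equals $5/49$ at $\ell=3$ and increases quadratically. Taking first $\kappa$ and then $\delta$ small, the coefficient of $\xi^2$ is at least $c_0(\lambda+\tau)$, with $c_0>0$ a fixed constant.

The coefficient of $\xi\theta$ is $O(\lambda+\tau)$. That of $\theta^2$ is $w\eta/2+O(\delta z)\ge z\eta_*/2$. Completing the square in $\theta$ lowers the coefficient of $\xi^2$ by $O\big((\lambda+\tau)^2/(z\eta_*)\big)=O\big(\delta(\lambda+\tau)/\eta_*\big)$. Hence $F_\ell\ge0$ for all $\ell\ge2$ if $\delta$ is small enough.

\paragraph{Step 5: the dipole.} For $\ell=1$ and $\Gamma=0$, Eq. \eqref{ric} reads $2(\mI+\mathcal{K}')\ge2z\Delta J^2+(2zs-\tau)eh^2$. This is non-negative because $s\ge1-2\delta$, so $R_1/y\ge eh^2/2$. The condition $j=0$ gives $f=-2z\xi/w$ and $\theta=-(2z/w+2y)\xi$. Thus $|\theta|\ge|\xi|$ and $\mN(\xi,f)=[1+O(\delta)]\xi^2$, and
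\begin{equation*}
F_1\ge e\,\mN(\xi,f)+(\mA-z^2)\xi^2+\tfrac12w\eta\theta^2\ge\left[\tfrac12w\eta_*-O(\delta z)\right]\xi^2\ge0.
\end{equation*}
This completes the proof of Theorem \ref{th3}.

\section{Charged shells with black hole exteriors}\label{bubbles}

We restore the radius $a$. The sign of the pressure follows from the function
\begin{equation}
Z=r^2A-\tfrac14\left[(r^2A)'\right]^2=r^2A(1-k^2),\qquad Z'=2\lambda\,(r^2A)', \label{Z}
\end{equation}
where we have used Eq. \eqref{bg2}. When $(r^2A)'=2ryk$ is positive, $p$ and $Z(a)$ have opposite signs. At a horizon $Z(r_h)\le0$, so tension can only develop outside it if $\Lambda$ is positive somewhere.

\subsection*{General relativity and Case A}

If $\Lambda\le0$ outside $r_h$, then $(r^2A)''\ge2$, so $(r^2A)'>0$ and $Z$ is non-increasing. Theorem \ref{th2} then gives the following result.

\begin{corollary}\label{co1}
Suppose that the exterior solution has an event horizon and that $\Lambda\le0$ outside it. Then every shell with $a>r_h$ is unstable, unless the horizon is degenerate and $\Lambda$ vanishes on $[r_h,a]$. In particular, all shells are unstable in GR with $|Q|<M$, and in Case A with $|Q|\le Q_c$.
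\end{corollary}

Consequently, no part of the subcritical stability regions found for these two geometries in Fig. 1 of \cite{bef1} survives nonspherical perturbations.

\subsection*{Case B}

Here the second condition in \eqref{weak} holds at all radii, since $-r\Lambda'=4\Lambda r^2/(r^2+b^2)$.

\begin{corollary}\label{co2}
Consider Case B with $q\ge1$ and $\eta\ge\eta_*>0$, and let $\delta$ be the constant of Theorem \ref{th3}.
\begin{itemize}
\item[(i)] For any values of $M$, $Q$, $b$, and $\Lambda_1$, all sufficiently large shells are stable.
\item[(ii)] If $\Lambda_1\le\delta M^2/4$ and $|Q|\le Q_c$, the function $Z$ has a unique zero $a_*\ge r_h$. Shells with $r_h<a<a_*$ have positive pressure. Shells with $a\ge a_*$ and $a>r_h$ have no growing nonspherical modes, and they are stable exactly when \eqref{radial} holds.
\item[(iii)] If, in addition, $b\le M$ and $|Q|=Q_c$, every shell with $a>r_h$ is stable. Any prescribed surface redshift is also exceeded by some stable shell with $|Q|<Q_c$.
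\end{itemize}
\end{corollary}

To prove (i), note that for large $r$ we have $r^4E^2\sim4\Lambda_1\ln r$, $Z\sim4\Lambda_1\ln r$, and $rz\to M+\pi\Lambda_1/(2b)$. Therefore $\tau\sim2\Lambda_1r^{-2}\ln r$ is positive, while $\Lambda/E^2$, $\tau/z$, and $\lambda/\tau$ tend to zero. Theorem \ref{th3} applies, and so does \eqref{radial}.

For (ii) we use
\begin{equation}
\tfrac12(r^2A)'=r-M-\Lambda_1H,\qquad H=\int_0^r\frac{2\bar r^2\,d\bar r}{(\bar r^2+b^2)^2}\ge0.
\end{equation}
Since $(r^2A)'\ge0$ at the horizon, $r_h\ge M$. For $r>r_h$ we then have $\lambda\le\Lambda_1/r^2\le\delta/4$, so $r^2A$ is convex and increasing. By Eq. \eqref{Z}, $Z$ increases strictly from $Z(r_h)\le0$ to infinity, which defines $a_*$.

At $a_*$ we have $ry=(r^2A)'/2$, that is $rz=M+\Lambda_1H\ge M$. Beyond this radius $(rz)'=\tau\ge0$, so
\begin{equation*}
\lambda\le\frac{\Lambda_1}{M^2}z^2\le\frac\delta4(e+\lambda),
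\end{equation*}
and hence $\lambda\le\delta e/2$. The initial value of the tension is $\tau(a_*)=0$, except at a degenerate horizon, where $z=1$ and $\tau=1-\sqrt{1-2\lambda}\le\delta/2$. The argument of Eq. \eqref{invariant}, with $\delta/2$ in place of $\delta$, gives $0\le\tau\le3\delta z/2$ for $r\ge a_*$. Thus $-\delta\sigma\le p\le0$, and Theorem \ref{th3} applies. The shells with $a<a_*$ are unstable by Theorem \ref{th2}, whenever they satisfy our general assumption $s>0$.

In (iii) the horizon is degenerate, so $a_*=r_h$, and $\lambda$ decreases for $r\ge r_h\ge b$. Integrating \eqref{Z} gives $Z(a)\ge2\lambda(a)a^2A(a)$, that is $\tau(1+k)\ge2\lambda$, which implies \eqref{radial}. The redshift $1/y(a)-1$ diverges as $a\to r_h$. For a fixed $a>r_h$, the strict inequalities $p<0$ and \eqref{radial} persist when $|Q|$ is lowered slightly, and (ii) proves the last statement.

All these stable configurations are free of horizons and of curvature singularities other than the shell itself. They obey the dominant energy condition, both on the shell ($|p|<\sigma$) and outside it ($\Lambda>0$). No wave is superluminal if $\eta\le1$, since $0<s\le1$.

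\section{Conclusions}\label{conclu}

We have obtained the complete linear mode stability criterion for asymptotically flat charged shells surrounding vacuum in UG, and we have shown that for weak positive diffusion its nonspherical part reduces to the sign of the pressure. By Eq. \eqref{flow}, the condition $p\le0$ can be written as
\begin{equation}
E^2(a)+\Lambda(a)\ge(4\pi\sigma)^2 .
\end{equation}
The radial analysis of \cite{bef1,bef2} shows only small differences between GR and the UG examples. With all multipoles included, the difference is qualitative. For subcritical charge no shell is stable in GR or in Case A, while Case B always has stable shells. These exist even for $Q=0$ and, for suitable parameters, arbitrarily close to the would-be horizon.

Our results have some limitations. They rely on the law \eqref{action} for the diffusion term, which is an assumption added to UG. We have not treated de Sitter or anti-de Sitter asymptotics. We have proved that $\delta$ exists but we have not computed it, so for the large value $\Lambda_1=0.4M^2$ plotted in \cite{bef1} only part (i) of Corollary \ref{co2} is established; the remaining radii under tension require the evaluation of $R_\ell$ in Theorem \ref{th1}. Finally, the analysis is linear. The most compact shells lie inside a light ring, and the nonlinear effects of long-lived trapped waves \cite{cardoso} remain to be studied.

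\end{document}
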